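\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathbb B}
\newcommand{\D}{\mathbb D}
\newcommand{\X}{\mathbf X}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\WF}{WF}

\title[Propagation of regularity without a threshold]{Propagation of regularity along unstable manifolds without a threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $u$ be a generalized Pollicott--Ruelle resonant state of a transitive Anosov flow, with values in a smooth vector bundle. We prove that if $u$ is $H^s$ on a piece of one unstable leaf, then it is $H^s$ on every leaf and on the whole manifold. No threshold is required: $s$ can be any nonnegative integer, and any real number if the leaves are one-dimensional. In the latter case, we compute the exact Sobolev exponent of scalar resonant states. For general expanded foliations, we show that regularity at the threshold of Lefeuvre and Potrie already forces smoothness on the limit set. Examples show that their threshold cannot be lowered in that generality, and that negative regularity does not propagate in higher dimensions.
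\end{abstract}

\maketitle

\section{Introduction}

Let $\varphi_t$ be a smooth flow with generator $X$ on a closed connected Riemannian manifold $M$. Suppose that it preserves and uniformly expands a transversally continuous foliation $\mc F$ with smooth $d$-dimensional leaves $W^u(x)$, in the sense of \cite[Definition 2.1]{LP}. We write $E_u=T\mc F$, $W^u_r(x)$ for the leafwise ball of radius $r$, and $J_t$ for the leafwise Jacobian of $\varphi_t$. Let $\boldsymbol\varphi_t$ be a leafwise smooth linear cocycle on a Hermitian bundle $E\to M$, with generator $\X$. Given $\lambda\in\mathbb C$, set
\[
P:=\X-\lambda,\qquad A_t:=e^{\lambda t}\boldsymbol\varphi_t,\qquad\text{so that}\quad e^{-tP}u=A_t(u\circ\varphi_{-t}).
\]
We ask when the regularity of a solution of $Pu=0$ on a small piece of leaf forces the same regularity elsewhere.

Lefeuvre and Potrie \cite{LP} answered this question above a threshold. Let $\lambda_1,\lambda_2>0$ satisfy $\|\boldsymbol\varphi_t\|^2J_t\le Ce^{\lambda_1t}$ and $\|d\varphi_{-t}|_{E_u}\|\le Ce^{-\lambda_2t}$ for $t\ge0$. For $Z\subset M$, put
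\[
s_{\rm LP}:=\frac{\lambda_1/2+\Re\lambda}{\lambda_2},\qquad
\Lambda_+(Z):=\bigcap_{T>0}\overline{\bigcup_{t\ge T}\varphi_t(Z)} .
\]
Their Theorems 1.1 and 1.2 concern solutions which are continuous, or whose wavefront set avoids $N^*\mc F$. If $s>s_{\rm LP}$ is a nonnegative even integer and such a solution is $H^s$ on $W^u_\eps(x_0)$, then it is uniformly $H^s$ along the leaves of $\Lambda_+(W^u_{\eps/2}(x_0))$.

We remove the threshold for resonant states of transitive Anosov flows. For general foliations, we reach the threshold, strengthen the conclusion, and show that one cannot go further.

\subsection{Propagation of regularity for resonant states}

Assume here that $\varphi_t$ is a transitive Anosov flow with splitting $TM=\R X\oplus E_s\oplus E_u$, and that $E$ and $\boldsymbol\varphi_t$ are smooth. Let $E_s^\perp\subset T^*M$ be the annihilator of $\R X\oplus E_s$. A \emph{generalized resonant state} is a distribution $u\in\mc D'(M,E)$ with $\WF(u)\subset E_s^\perp$ and $P^\ell u=0$ for some $\ell\ge1$.

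A \emph{transversal} is the interior of a smoothly embedded closed $d$-disc transverse to $\R X\oplus E_s$, for instance a small ball in an unstable leaf. The wavefront set condition allows one to restrict $u$ to any transversal.

\begin{theorem}\label{t:main}
Suppose that one of the following holds:
\begin{itemize}
\item $s\ge0$ is an integer and $1<p\le\infty$;
\item $d=1$, $s\in\R$ and $p=2$.
\end{itemize}
Then, for a generalized resonant state $u$, the following are equivalent:
\begin{enumerate}
\item[(i)] $u|_V\in W^{s,p}(V)$ for some transversal $V$;
\item[(ii)] $u$ is $W^{s,p}$ on some nonempty open subset of $M$;
\item[(iii)] $\sup_{x\in M}\|u\|_{W^{s,p}(W^u_1(x))}<\infty$;
\item[(iv)] $u\in W^{s,p}(M,E)$.
\end{enumerate}
Moreover, for every transversal $V$ there is $C=C(P,V,s,p)$ such that
\begin{equation}\label{e:main}
\|u\|_{W^{s,p}(M)}+\sup_{x\in M}\|u\|_{W^{s,p}(W^u_1(x))}\le C\|u\|_{W^{s,p}(V)} .
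\end{equation}
\end{theorem}

No bunching is assumed, on the flow or on the cocycle. The second case covers the whole Sobolev scale for all transitive Anosov flows in dimension $3$. Note also that (i) involves $u$ alone, and not $Pu,\dots,P^{\ell-1}u$. Hence:

\begin{corollary}\label{c:jordan}
A generalized resonant state which is smooth (resp.\ zero) on a nonempty open subset of a strong unstable leaf is smooth (resp.\ zero) on $M$.
\end{corollary}

The case $\ell=1$ is \cite[Corollaries 1.4 and 1.5]{LP}. For $\ell\ge2$, the smoothness statement was regarded there as unlikely to hold.

\subsection{Exact regularity}

Let $\Pr$ denote topological pressure, and let $\psi^u:=\partial_t\log J_t|_{t=0}$.

\begin{theorem}\label{t:exact}
In the setting of Theorem \ref{t:main}, suppose that $d=1$ and that the cocycle is conformal: $|\boldsymbol\varphi_tv|=\exp(\int_0^ta(\varphi_\tau x)\,d\tau)|v|$ for $v\in E_x$, where $a\in C^\infty(M,\R)$. Define $s_*$ by
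\[
\Pr\big((2s_*-1)\psi^u-2a\big)=2\Re\lambda ,
\]
and assume $s_*<0$. Then a nonzero generalized resonant state belongs to $H^s(M,E)$ if and only if $s<s_*$. It is not $H^{s_*}$ on any nonempty open set, nor on any transversal.
\end{theorem}

Since $\Pr(-\psi^u)=0$, this applies to every resonance with $\Re\lambda<0$ of $X$ acting on functions, or of a unitary connection.

\subsection{General expanded foliations}

We return to the general setting. Let $u$ be a continuous section or, if $E$ is smooth, a distribution with $\WF(u)\cap N^*\mc F=\emptyset$. By \cite[\S3.2.1]{LP}, its restrictions to local leaves depend weakly continuously on the leaf, and for some $m$,
\[
\|u\|_{-m}:=\sup\big\{|\langle u,\psi\rangle_{W^u(x)}| : x\in M,\ \psi\in C_c^\infty(W^u_1(x),E),\ \|\psi\|_{C^m}\le1\big\}<\infty .
\]
Below, polynomials are taken in normal coordinates and radially parallel frames.

\begin{theorem}\label{t:general}
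Let $s\ge0$ and $1\le p\le\infty$. Suppose that there is a smooth function $\beta>0$ on $M$ such that $r_t(x):=\exp(-\int_0^t\beta(\varphi_\tau x)\,d\tau)$ satisfies
\begin{equation}\label{e:T}
\|(d\varphi_t|_{E_u(x)})^{-1}\|\le Cr_t(x),\qquad \|A_t(x)\|J_t(x)^{1/p}\le Cr_t(x)^{-s}
\end{equation}
for all $x\in M$ and $t\ge0$. Let $u$ be as above, with $e^{tP}u=u$ for all $t$. Let $Z\subset M$ be such that
\begin{equation}\label{e:camp}
\inf_{\deg R\le s}\|u-R\|_{L^p(W^u_r(y))}=o(r^s)\quad\text{as }r\to0,\text{ uniformly in }y\in Z .
\end{equation}
Then $u$ is $C^\infty$ on the leaf of every $x\in\Lambda_+(Z)$, and $\|u\|_{C^k(W^u_1(x))}\le C_{k,m}\|u\|_{-m}$ for all $k$.
\end{theorem}

If $p<\infty$ and $u$ is $W^{s,p}$ on an open subset $V$ of a leaf, then \eqref{e:camp} holds for every $Z\Subset V$. Indeed, the left-hand side is at most $Cr^s\|u\|_{W^{s,p}(V)}$ by the Bramble--Hilbert lemma \cite{DS}, and smooth sections are dense. Taking $p=2$ and $\beta=\lambda_2$, we see that the limit set statements of \cite{LP} hold for every real $s\ge\max(s_{\rm LP},0)$, endpoint included, with $C^\infty$ in place of $H^s$ in the conclusion. Taking $p=\infty$, we see that a Taylor expansion at a single point is enough.

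By Theorem \ref{t:general} and Corollary \ref{c:jordan}, every resonant state of a transitive Anosov flow to which the theorems of \cite{LP} apply is smooth. Theorem \ref{t:main} also applies to the nonsmooth ones.

\subsection{Optimality}

\begin{theorem}\label{t:examples}
\textup{(a)} Let $1/2<s<s_0$. There are a smooth expanded foliation, a smooth cocycle with $s_{\rm LP}=s_0$, and a continuous invariant section $u$ with $\WF(u)\cap N^*\mc F=\emptyset$, such that $u$ is $H^s$ on some $W^u_1(x_0)$ but is not $H^s$ on $W^u_1(x)$ for some $x\in\Lambda_+(\{x_0\})$.

\textup{(b)} Let $s<0$. There are a transitive Anosov flow with $d=3$ and a resonant state which is $H^s$ on $M$ and on a ball of one unstable leaf, but is not $H^s$ on some other unstable ball.
\end{theorem}

Thus, among integers $s$, the $H^s$ regularity of resonant states propagates for all transitive Anosov flows exactly when $s\ge0$. We do not know whether Theorem \ref{t:main} holds for non-integer $s>0$ when $d\ge2$.

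\subsection{Interpolation along stable leaves}

A threshold arises when regularity is pushed forward and unstable expansion has to absorb the growth of the cocycle. We use stable contraction instead. A resonant state is smooth in the stable direction, so we may differentiate it $K$ times in that direction, and for large $K$ the contraction beats any cocycle. The stable derivatives of order less than $K$ are recovered by Lagrange interpolation, at the points where finitely many images of $V$ cross the stable leaf. Interpolating in time as well takes care of Jordan blocks.

\subsection{Relation to earlier work}

The closest work is \cite{LP}, which strengthened the full support theorem of Weich \cite{We}. Radial estimates \cite{DZ,BL,Dy} give smoothness from global regularity above a threshold. Alternatives between smoothness and roughness along unstable leaves appear in \cite{TZ,EPZ} in dimension $3$, and in \cite{XZ} when the fibre dynamics is dominated. Theorem \ref{t:general} is of this type; its proof combines the iteration of \cite{LP} with Campanato's polynomial approximation. Pressure formulas for the dimension of invariant graphs are in \cite{Be,DGGJ}. For hyperbolic surfaces, Theorem \ref{t:exact} gives $s_*=\Re\lambda$, in line with the known regularity of boundary distributions \cite{Ot,Sc}.

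Several tools are borrowed. Norms defined by testing on admissible graphs come from Gou\"ezel and Liverani \cite{GL}. The cross coordinates of \S\ref{s:cross} go back to Shilnikov, and were used for resonances by Rugh \cite{Ru}. Polynomial interpolation along a foliation underlies Journ\'e's lemma \cite{Jo}. Descriptions of function spaces by local means are classical, see for instance \cite{HL}. The map of \S\ref{s:neg} is a variant of de la Llave's skew products \cite{dlL}.

\subsection{Organization of the paper}
\begin{itemize}
\item \S\ref{s:prelim} contains distortion estimates and describes Sobolev norms by local means.
\item \S\ref{s:interp} establishes the pointwise inequality behind Theorem \ref{t:main}.
\item Theorems \ref{t:main}, \ref{t:exact} and \ref{t:general} are proved in \S\ref{s:proofs}, and Theorem \ref{t:examples} in \S\ref{s:examples}.
\end{itemize}

\subsection{Conventions}

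Our statements are invariant under a linear rescaling of time. We may thus assume that $f:=\varphi_1$ satisfies $\|df^{-1}|_{E_u}\|\le1/4$ and, in the Anosov case, $\|df|_{E_s}\|\le1/4$. Distributions on a submanifold are paired with functions using its Riemannian volume. Sections of a smooth bundle are regarded as vector-valued functions, through an embedding in a trivial bundle. The notation $a\asymp b$ means $C^{-1}b\le a\le Cb$.

\section{Dynamical and analytic preliminaries}\label{s:prelim}

We first list the facts on Anosov flows that we use, then treat distortion and local means.

\subsection{Anosov flows}\label{s:anosov}

The following properties of transitive Anosov flows are classical, see \cite{FH}. Let $V$ be a transversal.
\begin{enumerate}
\item[(A1)] As $t\to+\infty$, the tangent planes of $\varphi_tV$ converge exponentially fast to the H\"older continuous bundle $E_u$. The second fundamental form of $\varphi_tV$ and each of its derivatives remain bounded.
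\item[(A2)] Weak stable leaves are dense. Local weak stable holonomies between transversals are absolutely continuous, with Jacobians bounded above and below, uniformly over compact families of transversals.
\item[(A3)] The equilibrium state of a H\"older function $\phi$ has full support. It gives the Bowen ball of centre $x$, length $t$ and fixed small radius a mass $\asymp\exp(\int_0^t\phi(\varphi_\tau x)\,d\tau-t\Pr(\phi))$.
\end{enumerate}
By (A2) and compactness, all weak stable balls of some fixed radius meet $V$. Applying this at $\varphi_{-t}x$, we find $t_0$ and $C$ such that, for all $t\geq0$,
\begin{equation}\label{e:dense}
\textstyle\bigcup_{|\tau-t|\le t_0}\varphi_\tau V\quad\text{is }C4^{-t}\text{-dense in }M.
\end{equation}

We also use two analytic facts. The generalized resonant states associated with $\lambda$ form a finite-dimensional space (\cite{DZ}, \cite[\S3.3]{LP}). If $\WF(w)\subset E_s^\perp$ and $\phi$ is a smooth function supported in a foliation box with plaques $W_\omega$, then
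\begin{equation}\label{e:fubini}
\langle w,\phi\rangle_M=\int\langle w,\phi\varrho_\omega\rangle_{W_\omega}\,d\nu(\omega),
\end{equation}
where $\nu$ is a finite measure and the densities $\varrho_\omega$ are uniformly smooth and positive \cite[\S3.2.2]{LP}.

\subsection{Distortion}

An \emph{expanded manifold} $W$ is either a leaf of $\mc F$ or, in the Anosov case, an image $\varphi_tV$ with $t$ large. In the second case we fix a disc $V'\Subset V$ and only work within bounded distance of $\varphi_tV'$, hence far from the boundary. For $t$ large, $f^{-1}$ contracts $f^jW$ by a factor $1/2$ for all $j\ge1$. We write $J_n$ for the Jacobian of $f^n|_W$.

Fix a small $\delta>0$. Given $x\in W$, let $\D_j\subset f^jW$ be the ball of centre $f^jx$ and radius $\delta$, in normal coordinates. For $j\le n$, let $h_{j,n}:=f^{j-n}:\D_n\to\D_j$.

\begin{lemma}\label{l:dist}
\textup{(a)} For every $k$, $\|Dh_{j,n}\|_{C^k}\le C_k2^{j-n}$.

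\textup{(b)} Let $Q_j$ be matrix functions on $\D_j$, uniformly bounded in each $C^k$, and let $q_j\asymp1$. Suppose that the ordered products $\prod_{m<j\le n}Q_j\circ h_{j,n}$ are $O(\prod_{m<j\le n}q_j)$ in $C^0(\D_n)$, uniformly in $m<n$. Then the same is true in each $C^k(\D_n)$.
\end{lemma}

\begin{proof}
Both claims are clear for $k=0$. Assume (a) for $k-1$, and differentiate the product in (b) at most $k$ times. In each term, at most $k$ factors are differentiated, and a differentiated factor with index $j$ is $O(2^{j-n})$. The blocks of remaining factors obey the $C^0$ bound. Summing over the positions of the differentiated factors gives (b) for $k$. Taking $Q_j=Dh_{j-1,j}$ and $q_j=1/2$ then gives (a) for $k$.
\end{proof}

If the $Q_j$ are positive scalars bounded away from $0$, and $q_j=Q_j(f^jx)$, the hypothesis of (b) follows from (a). In particular,
\begin{equation}\label{e:jac}
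(J_n\circ f^{-n})/J_n(x)\text{ and its inverse are uniformly bounded in each }C^k(\D_n).
\end{equation}

\subsection{Local means}

Fix an even integer $q$. For a distribution $v$ on $W$, define
\[
c_n^\delta(v;x):=J_n(x)\sup\big\{|\langle v,\psi\circ f^n\rangle_W| : \psi\in C_c^\infty(\D_n),\ \|\psi\|_{C^q}\le1\big\}.
\]
By Lemma \ref{l:dist}, $c_n^\delta(\chi v;x)\le C\|\chi\|_{C^q}c_n^\delta(v;x)$. We omit $\delta$ when it plays no role.

\begin{lemma}\label{l:means}
Let $\Omega'\Subset\Omega\Subset W$ be open, and let $\delta$ be small.

\textup{(a)} For $1<p\le\infty$,
\[
\sup_n\|c_n(v)\|_{L^p(\Omega')}\le C\|v\|_{L^p(\Omega)},\qquad
\|v\|_{L^p(\Omega')}\le C\liminf_{n\to\infty}\|c_n(v)\|_{L^p(\Omega)} .
\]

\textup{(b)} If $d=1$ and $-q<\sigma<0$, then
\[
\sum_{n\ge0}\|J_n^\sigma c_n(v)\|^2_{L^2(\Omega')}\le C\|v\|^2_{H^\sigma(\Omega)},\qquad
\|v\|^2_{H^\sigma(\Omega')}\le C\sum_{n\ge0}\|J_n^\sigma c_n(v)\|^2_{L^2(\Omega)} .
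\]
For $\Omega'=W^u_1(x)$ and $\Omega=W^u_2(x)$, the constants do not depend on $x$.
\end{lemma}

\begin{proof}
(a) We have $c_n(v;x)\le J_n(x)\int_{f^{-n}\D_n}|v|$. The first inequality follows from \eqref{e:jac} and Schur's test.

For the second, take a uniformly smooth kernel $\kappa(y,y')$ on $f^nW$, supported where $d(y,y')\le\delta/2$, with $\int\kappa(y,y')\,dy=1$. Any $\phi\in C_c^\infty(\Omega')$ can be written as $\phi=\int_\Omega J_n(x)\kappa(f^nx,f^n\cdot)\phi\,dx$. By Lemma \ref{l:dist}, $\|\phi\circ f^{-n}\|_{C^q(\D_n)}\le|\phi(x)|+C_\phi2^{-n}$. Therefore
\[
|\langle v,\phi\rangle|\le C\int_\Omega c_n(v;x)\big(|\phi(x)|+C_\phi2^{-n}\big)\,dx ,
\]
and we conclude by duality.

(b) For a compactly supported distribution $w$ on $\R$, let $\mc M_rw(x)$ be the supremum of $|\langle w,r^{-1}\psi((\cdot-x)/r)\rangle|$ over $\psi\in C_c^\infty(-1,1)$ with $\|\psi\|_{C^q}\le1$. Since $(1-r^2\partial^2)^{q/2}$ is a differential operator, $\mc M_rw(x)$ is at most a constant times the mean of $|(1-r^2\partial^2)^{-q/2}w|$ on $[x-r,x+r]$. For a lower bound, use a single $\psi$ of nonzero integral. This gives
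\[
c\int_{|r\xi|\le c}|\widehat w|^2d\xi\le\|\mc M_rw\|_{L^2}^2\le C\int(1+r^2\xi^2)^{-q}|\widehat w|^2d\xi .
\]
Hence $\int_0^{r_0}\|\mc M_rw\|^2_{L^2}r^{-2\sigma}\,dr/r\asymp\|w\|^2_{H^\sigma}$ for each fixed $r_0>0$.

Parametrize $W$ by arclength, and take $w=\chi v$, where $\chi\in C_c^\infty(\Omega)$ equals $1$ near $\overline{\Omega'}$. By \eqref{e:jac}, the map $J_n(x)(f^{-n}-x)$ is a diffeomorphism of $\D_n$ onto an interval, bounded in each $C^k$ together with its inverse. So, for a large constant $C'$,
\[
\begin{aligned}
c_n(v;x)&\le C\mc M_rw(x)&&\text{if }x\in\Omega'\text{ and }C'\delta\le rJ_n(x)\le2C'\delta,\\
\mc M_rw(x)&\le Cc_n(v;x)&&\text{if }x\in\Omega\text{ and }J_{n+1}(x)^{-1}\le C'r/\delta\le J_n(x)^{-1}.
\end{aligned}
\]
Since $2\le J_{n+1}/J_n\le C$, integration in $r$ and $x$ gives both inequalities.
\end{proof}

\section{Interpolation along stable leaves}\label{s:interp}

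In this section the flow is transitive and Anosov. We fix a generalized resonant state $u$ with $P^\ell u=0$, transversals $V'\Subset V$, and an integer $k\ge0$. Let $\mc Ju$ be the $k$-jet of $(u,Pu,\dots,P^{\ell-1}u)$, with derivatives in all directions of $M$.

Given a finite set $\mc T$ of large times, let $\widetilde V:=\bigsqcup_{t\in\mc T}\varphi_tV'$. On $\varphi_tV$, let $v$ be the restriction of $e^{-tP}u$. This is the image of $u|_V$ under the cocycle. Let $j^kv$ be its $k$-jet, with tangential derivatives only. For a function $b\ge0$ on $\widetilde V$ and $x\in M$, set
\[
Hb(x):=\sum_{x'\in\widetilde V\cap W^{ws}_{\rm loc}(x)}b(x'),
\]
where $W^{ws}_{\rm loc}(x)$ is the weak stable ball of a fixed small radius.

\begin{proposition}\label{p:key}
For every large even $q$ and every sufficiently small $\rho>0$, there are $\mc T$ and $C$ such that, with $b_n:=c_n^{4\rho}(j^kv)$,
\[
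c_n^{\rho/4}\big(\mc Ju|_{W^u(x)};x\big)\le C\sum_{j=0}^n2^{-j}Hb_{n-j}(f^jx)+C2^{-n},\qquad x\in M,\ n\ge0 .
\]
\end{proposition}

We set up coordinates in \S\ref{s:charts} and \S\ref{s:cross}, estimate seminorms in \S\ref{s:semi}, compare them with local means in \S\ref{s:discs}, and conclude in \S\ref{s:conclude}. The parameters are chosen in the order $K,q,\rho,T$.

\subsection{Rescaled charts}\label{s:charts}

For $T\ge1$, put $\mathbf u:=(T^\nu P^\nu u)_{0\le\nu<\ell}$. Then $P\mathbf u=T^{-1}N\mathbf u$, where $N$ is the nilpotent shift. Thus
\begin{equation}\label{e:flow}
\mathbf u\circ\varphi_t=A_te^{tN/T}\mathbf u ,
\end{equation}
and for bounded $t$ this cocycle is bounded independently of $T$.

For $x\in M$, identify $E_u(x)$ and $E_s(x)$ isometrically with Euclidean spaces, with closed unit balls $\B$ and $\B'$. Set
\[
\kappa_x(y,z,t):=\varphi_t\big(\exp_x(\rho y+\rho z)\big),\qquad y\in E_u(x),\ z\in E_s(x).
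\]
Let $u_x(y,z)$ be $\mathbf u(\kappa_x(y,z,0))$, read in a radially parallel orthonormal frame. If $\rho$ is small, its wavefront set over $4\B\times4\B'$ lies in $\{|\zeta|\le|\eta|/4\}$, where $(\eta,\zeta)$ is dual to $(y,z)$. For $0\le l\le k$, let $w_x^l:=(\partial^\alpha u_x)_{|\alpha|\le l}$.

Let $F_x$ be the Poincar\'e map, with time close to $1$, from the section $\{t=0\}$ at $x$ to the one at $fx$. In the rest of this section, $O(\rho)$ is meant in each $C^r$ norm, uniformly in $x$, $n$ and $T$. By Taylor's formula and \eqref{e:flow}, on $2\B\times2\B'$ we have
\begin{equation}\label{e:chart}
F_x(y,z)=(L_x^uy,L_x^sz)+O(\rho),\qquad w_x^l=\big(B_x^l+O(\rho)\big)\,w_{fx}^l\circ F_x .
\end{equation}
Here $\|(L_x^u)^{-1}\|,\|L_x^s\|\le1/4$, and $B_x^l$ is a constant matrix of norm at most $C_0$, with $C_0$ independent of $\rho$ and $T$. We fix $K\ge1$ such that $C_04^{-K}\le1/8$.

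\subsection{Cross coordinates}\label{s:cross}

Given $n\ge0$ and $(y,z)$ near $\B\times\B'$, we look for an orbit $(y_{j+1},z_{j+1})=F_{f^jx}(y_j,z_j)$ in $2\B\times2\B'$ with $z_0=z$ and $y_n=y$. If $(R_j^u,R_j^s)$ is the nonlinear part of $F_{f^jx}$, the equations read
\[
y_j=(L^u_{f^jx})^{-1}\big(y_{j+1}-R^u_j(y_j,z_j)\big),\qquad z_{j+1}=L^s_{f^jx}z_j+R^s_j(y_j,z_j),\qquad0\le j<n .
\]
In the sup norm, this is a fixed point problem for a $1/2$-contraction which is linear up to $O(\rho)$, uniformly in $n$. So the orbit exists and is unique. By the implicit function theorem, as a function of $(y,z)$ it differs by $O(\rho)$ from the solution of the linear problem.

Put $\Xi_n^x(y,z):=(y_0,z)$. This is a diffeomorphism onto its image, and $\partial_zy_0=O(\rho)$. For $n\geq1$ we have $z_1=L_x^sz+O(\rho)$ and, by uniqueness, $F_x\circ\Xi_n^x(y,z)=\Xi^{fx}_{n-1}(y,z_1)$. Therefore the distributions $U_n^{x,l}:=w_x^l\circ\Xi_n^x$ satisfy
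\begin{equation}\label{e:rec}
U_n^{x,l}(y,z)=\big(B_x^l+O(\rho)\big)\,U_{n-1}^{fx,l}\big(y,L_x^sz+O(\rho)\big).
\end{equation}
The variable $y$ is the same on both sides. This is why unstable expansion will play no part in the estimates.

\subsection{Seminorms}\label{s:semi}

Let $\mc G$ be the set of smooth maps $\gamma:\B\to\B'$ whose derivatives of order at most $q+1$ have norm at most $1$. For small $\rho$, it is preserved by $\gamma\mapsto z_1(\cdot,\gamma(\cdot))$. The conormal bundles of the graphs of these maps avoid $\WF(U_0^{x,l})$. By \eqref{e:rec} and induction, they avoid $\WF(U_n^{x,l})$ for all $n$. For a distribution $U$ with this property, define
\[
\begin{gathered}
|U|_\gamma:=\sup\big\{|\langle U(\cdot,\gamma(\cdot)),\psi\rangle| : \psi\in C_c^\infty(\operatorname{int}\B),\ \|\psi\|_{C^q}\le1\big\},\\
\|U\|_a:=\sup_{\gamma\in\mc G}\ \sup_{e_1,\dots,e_a}|\partial_{e_1}\cdots\partial_{e_a}U|_\gamma ,
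\end{gathered}
\]
where the $e_i$ are unit vectors in the $z$-space. We write $|\cdot|_*$ for the same dual norm on distributions of $y$ alone. Multiplication by a function $\chi(y)$ increases it by a factor at most $C\|\chi\|_{C^q}$.

\begin{lemma}\label{l:init}
If $q$ is large enough, independently of $\rho$ and $T$, then $\sup_x\|U_0^{x,l}\|_K<\infty$.
\end{lemma}

\begin{proof}
Let $w$ be a derivative of $u_x$ of order at most $k+K$, multiplied by a fixed cutoff equal to $1$ near $\B\times\B'$. Then $|\widehat w(\eta,\zeta)|\le C(1+|\eta|+|\zeta|)^m$, where $m$ depends only on $k$, $K$, $\ell$ and the order of $u$. Moreover, $\widehat w$ decays rapidly on $\{|\zeta|\ge|\eta|/2\}$. These bounds are uniform in $x$, because the charts and frames lie in a compact family; see \cite[\S8.2]{Ho}. The pairing to be estimated is a constant times
\[
\int\widehat w(\eta,\zeta)\Big(\int e^{i(\eta\cdot y+\zeta\cdot\gamma(y))}\psi(y)\,dy\Big)\,d\eta\,d\zeta .
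\]
When $|\zeta|\le|\eta|/2$, the phase has gradient at least $|\eta|/2$, so the inner integral is $O((1+|\eta|)^{-q})$. It suffices to take $q>m+\dim M$.
\end{proof}

\begin{lemma}\label{l:contract}
There is $C_2$, independent of $\rho$ and $T$, such that for $n\ge1$,
\[
\|U_n^{x,l}\|_K\le\tfrac18\|U_{n-1}^{fx,l}\|_K+C_2\rho\sum_{a\le K}\|U_{n-1}^{fx,l}\|_a .
\]
\end{lemma}

\begin{proof}
Apply $\partial_{e_1}\cdots\partial_{e_K}$ to \eqref{e:rec}, and restrict to the graph of $\gamma\in\mc G$. The right-hand side is then evaluated on the graph of another element of $\mc G$. It is the sum of $B_x^l\,\partial_{L_x^se_1}\cdots\partial_{L_x^se_K}U_{n-1}^{fx,l}$ and of $z$-derivatives of order at most $K$ with coefficients $O(\rho)$ in $C^q$. Finally, $C_04^{-K}\le1/8$.
\end{proof}

Like $\mathbf u$, the distribution $U=U_n^{x,l}$ consists of $\ell$ blocks $U_\nu$. For a function $\theta$, set
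\[
\pi(\theta)U:=\sum_{\nu<\ell}\frac{(-\theta)^\nu}{\nu!}U_\nu .
\]
Fix a finite subset of $\frac12\B'$ on which Lagrange interpolation by polynomials of degree less than $K$ is uniquely solvable. Let $(\bar z_\iota,\bar\theta_\iota)_{\iota\in I}$ enumerate its product with $\{1,\dots,\ell\}$.

\begin{lemma}\label{l:lagrange}
There are $\eps>0$ and $C_1$, independent of $\rho$ and $T$, with the following property. If $\|\gamma_\iota-\bar z_\iota\|_{C^{q+1}}\le\eps$ and $\|\theta_\iota-\bar\theta_\iota\|_{C^q}\le\eps$ on $\B$ for all $\iota$, then
\[
\sum_{a\le K}\|U\|_a\le C_1\Big(\|U\|_K+\sum_{\iota\in I}|\pi(\theta_\iota)U|_{\gamma_\iota}\Big).
\]
\end{lemma}

\begin{proof}
Taylor's formula in $z$, with integral remainder, extends to $U$ by continuity of restriction. It gives
\[
\pi(\theta_\iota(y))U(y,\gamma_\iota(y))=\sum_{|\alpha|<K,\ \nu<\ell}\frac{\gamma_\iota(y)^\alpha(-\theta_\iota(y))^\nu}{\alpha!\,\nu!}\,\partial_z^\alpha U_\nu(y,0)+R_\iota(y).
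\]
As $t\gamma_\iota\in\mc G$ for $0\le t\le1$, we have $|R_\iota|_*\le C\|U\|_K$. This is a square linear system for the $\partial_z^\alpha U_\nu(\cdot,0)$. Its matrix is $C^q$-close to a constant matrix, which is invertible because it is a tensor product of two interpolation matrices. So its inverse is bounded in $C^q$, and each $|\partial_z^\alpha U(\cdot,0)|_*$ with $|\alpha|<K$ obeys the required bound. Taylor's formula for $\partial_z^\alpha U$ carries this bound from the zero graph to any $\gamma\in\mc G$.
\end{proof}

\subsection{Discs in expanded manifolds}\label{s:discs}

Let $W$ be an unstable leaf, or $\varphi_tV$ with $t$ large in terms of $\rho$. Suppose that $W$ contains a disc
\begin{equation}\label{e:disc}
\{\kappa_x(y,g(y),\tau(y)) : y\in2\B\},
\end{equation}
where $|g|\le2/3$, $Dg$ is small in $C^{q+k}$, and $\tau=O(\rho)$. Let $x'$ be the intersection of this disc with $W^{ws}_{\rm loc}(x)$.

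The equation $\gamma(y)=g(y_0(y,\gamma(y)))$ describes the graph of $g$ in the coordinates $\Xi_n^x$. By the implicit function theorem it has a unique solution $\gamma\in\mc G$, and $\gamma-g(0)$ is small in $C^{q+1}$, uniformly in $n$. Let $\Phi(y)$ be the point of \eqref{e:disc} lying over $\Xi_n^x(y,\gamma(y))$.

\begin{lemma}\label{l:compare}
There is $C$, depending on $\rho$ but not on $x$ or $n$, such that for every distribution $w$ on $W$,
\[
C^{-1}c_n^{\rho/4}(w;x')\le|w\circ\Phi|_*\le Cc_n^{4\rho}(w;x').
\]
\end{lemma}

\begin{proof}
The orbit of the projection of $x'$ under the Poincar\'e maps stays on local stable manifolds, where $|y|\le C\rho$. By the uniqueness in \S\ref{s:cross}, $x'=\Phi(y')$ with $|y'|\le C\rho$. Also $d(f^nx',f^nx)\le C\rho$.

By definition of the cross coordinates, $f^n\Phi(y)=\kappa_{f^nx}(y,\gamma_n(y),t_n(y))$ for some $\gamma_n\in\mc G$ and some smooth $t_n$ with $|t_n(y')|\le C\rho$. The tangent planes of $f^nW$ are close to $E_u$, so $|Dt_n|\le C\rho$ as long as $t_n$ is small. By continuity, $|t_n|\le C\rho$ on $\B$. Thus $f^n\circ\Phi$ is the inverse of the coordinate $y$ on a piece of $f^nW$.

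By (A1), $f^n\circ\Phi$ is bounded in each $C^r$ together with its inverse, and its differential is close to $\rho$ times an isometry. Its image therefore lies between the balls of radii $\rho/4$ and $4\rho$ about $f^nx'$. Finally,
\[
J_n(x')\langle w,\psi\circ f^n\rangle_W=\Big\langle w\circ\Phi,\ (\psi\circ f^n\circ\Phi)\,\frac{J_n(x')}{J_n\circ\Phi}\operatorname{Jac}(f^n\circ\Phi)\Big\rangle
\]
for $\psi$ supported in that image, and \eqref{e:jac} gives the result.
\end{proof}

\subsection{Proof of Proposition \ref{p:key}}\label{s:conclude}

\emph{The nodes.} Take $\rho$ small, with $C_1C_2\rho\le1/8$, and then $T$ large. Apply \eqref{e:dense} to a disc $V''\Subset V'$. For every $x$ and $\iota$, the point $\kappa_x(0,\bar z_\iota,0)$ is at distance less than $C4^{-T}$ from $\varphi_{t_\iota}V''$, for some $t_\iota$ with $|t_\iota-\bar\theta_\iota T|\le t_0$. By compactness of $M$, these times can be taken in a finite set $\mc T$.

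By (A1), $\varphi_{t_\iota}V'$ contains a disc \eqref{e:disc}, with functions $g_\iota$ and $\tau_\iota$, such that $g_\iota-\bar z_\iota$ is as small as we wish in $C^{q+k+1}$. Indeed, its slope is small by continuity of $E_u$, and its higher derivatives are $O(\rho)$ by scaling. Put $\vartheta_\iota:=(t_\iota-\tau_\iota)/T$. Since $e^{-tP}u=\pi(t/T)\mathbf u$ for all $t$,
\begin{equation}\label{e:known}
h_\iota(y):=\pi(\vartheta_\iota(y))\,u_x(y,g_\iota(y))=A_{-\tau_\iota(y)}\,v\big(\kappa_x(y,g_\iota(y),\tau_\iota(y))\big).
\end{equation}
Given $n$, let $\gamma_\iota$ be the graph associated with $g_\iota$ in \S\ref{s:discs}, and let $\theta_\iota(y):=\vartheta_\iota(y_0(y,\gamma_\iota(y)))$. These satisfy the hypotheses of Lemma \ref{l:lagrange}.

\emph{The iteration.} Set
\[
S_n^l(x):=\sum_{a\le K}\|U_n^{x,l}\|_a,\qquad O_n^l(x):=\sum_\iota|\pi(\theta_\iota)U_n^{x,l}|_{\gamma_\iota},\qquad S_n^{-1}:=0 .
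\]
Lemmas \ref{l:contract} and \ref{l:lagrange} give $\|U_n^{x,l}\|_K\le\frac14\|U_{n-1}^{fx,l}\|_K+O_{n-1}^l(fx)$. We iterate, and use Lemmas \ref{l:init} and \ref{l:lagrange}, to get
\begin{equation}\label{e:iter}
S_n^l(x)\le C\sum_{j=0}^n4^{-j}O_{n-j}^l(f^jx)+C4^{-n}.
\end{equation}

\emph{Transverse derivatives.} We claim that
\begin{equation}\label{e:trans}
O_n^l(x)\le CHb_n(x)+CS_n^{l-1}(x).
\end{equation}
Fix $\iota$. The components of $U_n^{x,l}$ involving fewer than $l$ derivatives are components of $U_n^{x,l-1}$. So we only need to bound the symmetric tensor $\pi(\vartheta_\iota)D^lu_x$ along $y\mapsto\Xi_n^x(y,\gamma_\iota(y))$. Along this map, consider the vectors
\[
Y_i:=\partial_{y_i}+\partial_{y_i}g_\iota\cdot\partial_z,\qquad Z_j:=(\Xi_n^x)_*\partial_{z_j}.
\]
They form a frame which is $C^q$-close to the standard one, as a function of $y$. It suffices to evaluate the tensor on this frame.

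If some argument is $Z_j$, we obtain a combination of components of $\partial_{z_j}U_n^{x,l-1}$, with coefficients bounded in $C^q$. This is controlled by $S_n^{l-1}(x)$, since $K\ge1$. If the arguments are $Y_{i_1},\dots,Y_{i_l}$, we obtain $\partial_{i_1}\cdots\partial_{i_l}h_\iota$ plus a similar combination of components of $U_n^{x,l-1}$. By \eqref{e:known} and Lemma \ref{l:compare}, the first term contributes at most $Cb_n(x')$ for some $x'\in\widetilde V\cap W^{ws}_{\rm loc}(x)$. This proves \eqref{e:trans}.

\emph{Conclusion.} By \eqref{e:iter}, \eqref{e:trans} and induction on $l$,
\[
S_n^l(x)\le C\sum_{j=0}^n(1+j)^l4^{-j}Hb_{n-j}(f^jx)+C(1+n)^l4^{-n}.
\]
The leaf $W^u(x)$ contains a disc \eqref{e:disc} with $x'=x$. By \eqref{e:flow}, the restriction of $\mc Ju$ to this disc is a uniformly smooth matrix times $w_x^k(y,g(y))$. Lemma \ref{l:compare} gives $c_n^{\rho/4}(\mc Ju|_{W^u(x)};x)\le CS_n^k(x)$, and the proposition follows. \qed

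\section{Proofs of the regularity theorems}\label{s:proofs}

\subsection{Propagation without a threshold}

\begin{proof}[Proof of Theorem \ref{t:main}]
Assume (i). In the first case of the theorem, let $k=s$. In the second, choose an integer $k>\max(s,0)$. Put $\sigma:=s-k\le0$, and apply Proposition \ref{p:key} with $q>|\sigma|$. The jet $j^kv$ is $W^{\sigma,p}$ on $\varphi_tV$ for each $t\in\mc T$. By Lemma \ref{l:means}, the sequence $\beta_n:=\|J_n^\sigma b_n\|_{L^p(\widetilde V)}$ is bounded in the first case and square summable in the second.

Write $[h]:=\sup_x\|h\|_{L^p(W^u_2(x))}$. Uniformly in $j$ and $n$,
\[
[h\circ f^j]\le C[h],\qquad [J_n^\sigma Hb]\le C\|J_n^\sigma b\|_{L^p(\widetilde V)} .
\]
The first bound is clear for $p=\infty$. For $p<\infty$, cover $f^jW^u_2(x)$ by small balls with bounded overlap. By \eqref{e:jac}, each ball contributes at most $C[h]^p$ times the volume of its preimage. The second bound follows from (A2), because (A1) gives $J_n(x)\asymp J_n(x')$ for $x'\in\widetilde V\cap W^{ws}_{\rm loc}(x)$.

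Since $J_n^\sigma\le J_{n-j}^\sigma\circ f^j$, Proposition \ref{p:key} yields
\begin{equation}\label{e:integrated}
[J_n^\sigma c_n(\mc Ju)]\le C\sum_{j=0}^n2^{-j}\beta_{n-j}+C2^{-n}.
\end{equation}
The right-hand side is again bounded, respectively square summable. By Lemma \ref{l:means}, $\mc Ju$ is uniformly $W^{\sigma,p}$ on the balls $W^u_1(x)$. This gives (iii).

We now apply \eqref{e:fubini} to $w=\mc Ju$. If $\sigma=0$, it shows that $\mc Ju\in L^p(M)$. If $\sigma<0$, we use the inequality $\int\|\phi\|^2_{H^r(W_\omega)}d\nu(\omega)\le C\|\phi\|^2_{H^r(M)}$. It holds for integers $r\ge0$ by \eqref{e:fubini}, and for $r=|\sigma|$ by interpolation. By duality, $\mc Ju\in H^\sigma(M)$. In both cases (iv) holds, for $u$ and for all the $P^\nu u$.

The implications (iii)$\Rightarrow$(i) and (iv)$\Rightarrow$(ii) are immediate. Assume (ii). In the given open set, take local coordinates $(y,z)\in\R^d\times\R^{\dim M-d}$ in which the slices $\{z=\mathrm{const}\}$ are transversals. In the first case, Fubini's theorem gives (i) for almost every slice. In the second case, for a cutoff $\chi$,
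\[
\int\|\chi u(\cdot,z)\|^2_{H^s}\,dz=C\int(1+|\eta|^2)^s|\widehat{\chi u}(\eta,\zeta)|^2\,d\eta\,d\zeta .
\]
This is finite, because $\chi u\in H^s$ and $\widehat{\chi u}$ decays rapidly outside a cone $\{|\zeta|\le C|\eta|\}$. So (i) holds again for almost every slice.

Finally, suppose that $u|_V=0$. Then \eqref{e:integrated}, with $k=\sigma=0$, gives $[c_n(u)]\to0$. So $u=0$ by Lemma \ref{l:means}(a) and \eqref{e:fubini}. Both sides of \eqref{e:main} are therefore norms on the finite-dimensional space of generalized resonant states satisfying (i)--(iv) and $u|_V\in W^{s,p}(V)$. This proves \eqref{e:main}.
\end{proof}

\subsection{The critical exponent}

\begin{proof}[Proof of Theorem \ref{t:exact}]
The pressure in the statement is a continuous increasing bijection of $\R$ as a function of $s_*$, so $s_*$ is well defined. It suffices to consider $s<0$. Take $q$ large, and put $a_n(x):=\|A_n(x)\|$.

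Suppose first that $Pu=0$. By conformality and Lemma \ref{l:dist}, $a_n(x)A_{-n}$ and its inverse are bounded in $C^q(\D_n)$. Since $u\circ f^{-n}=A_{-n}u$, a change of variables and \eqref{e:jac} give
\[
c_n(u;x)\asymp a_n(x)^{-1}c_0(u;f^nx).
\]
The function $c_0(u)$ is bounded above. It is also bounded below. Otherwise, by compactness and weak continuity of the restrictions, $u$ would vanish on a ball of some leaf, contradicting Corollary \ref{c:jordan}. Hence $c_n(u)\asymp a_n^{-1}$.

Let $\Omega$ be a small unstable ball, and let $\mc E_n\subset\Omega$ be a maximal set whose image by $f^n$ is $\delta$-separated in the leaf. The Bowen balls of length $n$ centred on $\mc E_n$ are disjoint for one small radius. For another small radius, they cover a fixed open subset of $M$, by local product structure. So \eqref{e:jac} and (A3) give
\[
\int_\Omega J_n^{2s}a_n^{-2}\asymp\sum_{x\in\mc E_n}J_n(x)^{2s-1}a_n(x)^{-2}\asymp\exp\Big(n\big(\Pr((2s-1)\psi^u-2a)-2\Re\lambda\big)\Big).
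\]
This is summable in $n$ exactly when $s<s_*$. Lemma \ref{l:means}(b) and Theorem \ref{t:main} conclude this case.

In general, \eqref{e:flow} gives $c_n(u)\le C(1+n)^{\ell-1}a_n^{-1}$, so $u\in H^s$ for $s<s_*$. If $u$ were $H^{s_*}$, then so would be the last nonzero $P^\nu u$, by the proof of Theorem \ref{t:main}. We have just excluded this.
\end{proof}

\subsection{Smoothness at the threshold}

\begin{proof}[Proof of Theorem \ref{t:general}]
Let $y\in Z$, and let $\D_n$ be the balls along its orbit. All estimates below are uniform in $y$. Put $r_n:=r_n(y)$ and $a_n:=r_n^{-s}J_n(y)^{-1/p}$. The functions $r_n(\cdot)$ and $J_n$ have bounded distortion, so \eqref{e:T} provides the hypothesis of Lemma \ref{l:dist}(b) for $df^{-1}$ and for $A_1$. Hence
\begin{equation}\label{e:bounds}
\|Dh_{0,n}\|_{C^k}\le C_kr_n,\qquad\|A_n\circ f^{-n}\|_{C^k(\D_n)}\le C_ka_n .
\end{equation}
The first inequality in \eqref{e:T} also gives $r_n^{-d}\le CJ_n(y)$.

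Fix $C'$ with $f^{-n}\D_n\subset W^u_{C'r_n}(y)$. For $n$ larger than some $n_0$, choose a polynomial $R_n$ of degree at most $s$ with $\|u-R_n\|_{L^p}=o(r_n^s)$ on this ball. Put $v_n:=e^{-nP}R_n$ on $\D_n$. By invariance of $u$,
\begin{equation}\label{e:approx}
\|u-v_n\|_{L^p(\D_n)}\le Ca_nJ_n(y)^{1/p}\,o(r_n^s)=o(1).
\end{equation}
The polynomial $R_{n+1}-R_n$ is $o(r_n^s)$ in $L^p(W^u_{C'r_{n+1}}(y))$. By scaling, its derivatives of order $i$ are $o(r_n^{s-d/p-i})$ there. So \eqref{e:bounds} gives
\[
\|v_{n+1}-e^{-P}v_n\|_{C^k(\D_{n+1})}=o\big(a_nr_n^{s-d/p}\big)=o(1).
\]

Let $k$ be so large that $2^{-k}\sup\|A_1\|\le1/4$. By the chain rule and Ehrling's lemma, every $w\in C^k(\D_n)$ satisfies
\[
\|e^{-P}w\|_{C^k(\D_{n+1})}\le\tfrac14\|w\|_{C^k}+C\|w\|_{C^{k-1}}\le\tfrac12\|w\|_{C^k}+C\|w\|_{-m},
\]
where the last norm uses test functions supported in $\D_n$. With \eqref{e:approx}, we obtain
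\[
\|v_{n+1}\|_{C^k}\le\tfrac12\|v_n\|_{C^k}+C\|u\|_{-m}+o(1).
\]
The polynomial $R_{n_0}$ is bounded in a weak norm, hence in every norm. Therefore $\|v_n\|_{C^k(\D_n)}\le2C\|u\|_{-m}+o(1)$.

Let $x\in\Lambda_+(Z)$, and fix $t_*$ so large that $\varphi_{-t}W^u_1(x)\subset W^u_{\delta/2}(\varphi_{-t}x)$ for $t\ge t_*$. For some $t\in[t_*,t_*+1]$, the point $\varphi_{-t}x$ is a limit of points $f^{n_i}y_i$ with $y_i\in Z$ and $n_i\to\infty$. By Arzel\`a--Ascoli, a subsequence of the corresponding $v_{n_i}$ converges in $C^{k-1}$, in a foliation chart. By \eqref{e:approx} and weak continuity of the restrictions, the limit is $u$ on $W^u_{\delta/2}(\varphi_{-t}x)$. Applying $e^{-tP}$ gives the estimate on $W^u_1(x)$, since $k$ is arbitrarily large. As $\Lambda_+(Z)$ is invariant and $W^u(x)=\bigcup_{t>0}\varphi_tW^u_1(\varphi_{-t}x)$, the section $u$ is smooth on the whole leaf.
\end{proof}

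\section{Examples}\label{s:examples}

We now prove Theorem \ref{t:examples}. Both examples are suspensions of a diffeomorphism, still denoted by $f$. Given smooth functions $g$ and $\omega>0$, consider the series
\begin{equation}\label{e:series}
u=\sum_{n\ge0}\omega_n\,g\circ f^n,\qquad\omega_n:=\prod_{j<n}\omega\circ f^j .
\end{equation}
When it converges, $u\circ f=\omega^{-1}(u-g)$. So $(u,1)$ is invariant under the cocycle
\[
A=\begin{pmatrix}\omega^{-1}&-\omega^{-1}g\\0&1\end{pmatrix},
\]
and its suspension is a solution with $\lambda=0$.

Let $L$ be a high power of $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, acting on $\T^2$. Its eigenvalues are $\mu^{\pm1}$, with $\mu$ large. Its unit eigenvectors $e_u$ and $e_s$ do not depend on the power.

\subsection{The threshold cannot be lowered in general}

\begin{proof}[Proof of Theorem \ref{t:examples}(a)]
On $\T^2\times\T^2\times\R\mathbb P^1$, let $f(x,w,y):=(L^2x,Lw,\mu^2y)$. The vector field $Y=e_u\cdot\partial_x+\partial_y$ is smooth and nowhere zero, and $f_*Y=\mu^2Y$. Its orbits form an expanded foliation $\mc F$.

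Let $g(y)\ne0$ be a Schwartz function whose Fourier transform is supported in $[1,2]$. It extends smoothly to $\R\mathbb P^1$. Let $\omega:=\mu^{-2\alpha(w)}$, where the smooth function $\alpha$ attains its maximum $\alpha_+=s_0-1/2$ and its minimum $\alpha_-\in(0,s-1/2)$ at fixed points $w_\pm$ of $L$. The series \eqref{e:series} converges uniformly, and its sum is smooth off $\{y=0\}$. We have $\sup\|A^n\|\asymp\mu^{2\alpha_+n}$, so $s_{\rm LP}=\alpha_++1/2=s_0$.

The $n$-th term does not depend on $x$. Its frequencies $\eta$ in the variable $y$ satisfy $\eta\asymp\mu^{2n}$, and $\|\omega_n\|_{C^j}\le C_j\mu^{jn}$. If $\zeta$ is dual to $w$, this gives $|\widehat u(\zeta,\eta)|\le C_j(|\eta|^{1/2}/|\zeta|)^j$ for all $j$. So $\WF(u)\subset\R\,dy$, which avoids $N^*\mc F$.

The leaf through $(0,w,0)$ is parametrized by $y\in\R$. The terms of \eqref{e:series} have disjoint frequency supports, and their sum decays like a Schwartz function as $|y|\to\infty$. Hence $u$ is $H^s$ on this leaf near $y=0$ if and only if
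\[
\sum_n\omega_n(w)^2\mu^{2(2s-1)n}<\infty .
\]
The series diverges for $w=w_-$. By shadowing, there is $w_0$ whose orbit accumulates at $w_-$ and whose Birkhoff averages of $\alpha$ tend to $\alpha_+$. The series converges for $w=w_0$, because $s<s_0$. Take $x_0=(0,w_0,0)$ and $x=(0,w_-,0)$.
\end{proof}

\subsection{Negative regularity does not propagate}\label{s:neg}

In this subsection a prime denotes the derivative along $e_s$ in the variable $w\in\T^2$. Let $\Sigma:=\{te_u:|t|\le1/10\}$. By compactness, there are smooth real functions $h_1,\dots,h_r$ on $\T^2$ which vanish on $\Sigma$, and such that $h_1',\dots,h_r'$ have no common zero. Put $\phi(x,w):=\sum_j\cos(2\pi jx_1)h_j(w)$, and define on $(\T^2)^3$
\[
f(x,w,y):=\big(L^{20}x,\ Lw,\ Ly+\phi(x,w)e_u\big).
\]
The three directions $e_u$ span an invariant expanded bundle, and the quotient is contracted. So $f$ is Anosov, with a linear unstable foliation of dimension $3$. It preserves volume, hence is transitive.

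Take $g:=e^{2\pi ie_1\cdot y}$, where $e_1=(1,0)$, and let $\omega$ depend only on $w$. With $c_0:=2\pi e_1\cdot e_u\neq0$,
\[
g\circ f^n=e^{2\pi iL^ne_1\cdot y}e^{i\Phi_n},\qquad\Phi_n(x,w):=c_0\sum_{j<n}\mu^{n-1-j}\phi(L^{20j}x,L^jw).
\]
The phase $\Phi_n$ vanishes near the origin in the leaf of the origin. The next lemma shows that it oscillates rapidly in $x$ on average. Let $\mathbb E_n$ be the average over the translations $x\mapsto x+\tau e_u$ with $0\le\tau\le\mu^{-2n}$.

\begin{lemma}\label{l:osc}
If $\mu$ is large, there are $C,c>0$ such that $\int_S|\mathbb E_ne^{i\Phi_n}|^2\,dw\le Ce^{-cn}$ for every $x$ and every unit segment $S\subset\T^2$ parallel to $e_s$.
\end{lemma}

\begin{proof}
For fixed $x$ and $w$, set $R(\tau):=\sum_{j<n}\mu^{-2j}\phi'(L^{20j}x+\mu^{20j}\tau e_u,L^jw)$. We first show that, for every $R_0\in\R$,
\begin{equation}\label{e:porous}
\big|\{\tau\in[0,\mu^{-2n}] : |R(\tau)-R_0|<\mu^{-n/4}\}\big|\le Ce^{-cn}\mu^{-2n}.
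\end{equation}
The function $\phi'(\cdot,w)$ is a nonconstant trigonometric polynomial for every $w$. By compactness, it oscillates by at least some $c_1>0$, independent of $\mu$, on every unit segment parallel to $e_u$.

For $j\ge n/10$, take nested partitions of $[0,\mu^{-2n}]$ into intervals of generation $j$, with lengths between $\mu^{-20j}$ and $2\mu^{-20j}$. On such an interval, for $j<n$, the $j$-th term of $R$ has oscillation between $c_1\mu^{-2j}$ and $C\mu^{-2j}$. The other terms together oscillate by at most $C\mu^{-2j-2}$. Here $C$ does not depend on $\mu$. For large $\mu$, each interval of generation $j<n-1$ thus contains a point where $|R-R_0|\ge c_1\mu^{-2j}/4$, and so an interval of generation $j+1$ on which $|R-R_0|\ge\mu^{-2j-1}$. For $j\le n/8-1$, this interval misses the set in \eqref{e:porous}. A fixed proportion is removed at each of at least $n/40-2$ generations, which proves \eqref{e:porous}.

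Now $|\mathbb E_ne^{i\Phi_n}|^2$ is the average over $(\tau_1,\tau_2)$ of $e^{i\Theta}$, where
\[
\Theta:=\Phi_n(x+\tau_1e_u,w)-\Phi_n(x+\tau_2e_u,w).
\]
We have $\Theta'=c_0\mu^{n-1}(R(\tau_1)-R(\tau_2))$ and $|\Theta''|\le C\mu^n$. Cut $S$ into segments of length $\asymp\mu^{-5n/8}$. On each of them, $\Theta$ is affine up to $O(\mu^{-n/4})$. If $|R(\tau_1)-R(\tau_2)|\ge\mu^{-n/4}$ at the midpoint, the mean of $e^{i\Theta}$ over the segment is therefore $O(\mu^{-n/8})$. By \eqref{e:porous}, the other pairs $(\tau_1,\tau_2)$ have proportion $O(e^{-cn})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:examples}(b)]
\emph{Wavefront set.} The terms of \eqref{e:series} have distinct frequencies $L^ne_1$ in $y$. Split a frequency $\xi$ of the $n$-th term as $\xi_u+\xi_s$, along the directions $e_u$ and $e_s$. Then $|\xi_u|\ge c\mu^n$, so the Fourier coefficients of $u$ grow at most polynomially.

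In the directions $e_s$, the derivatives of $\Phi_n$ of any given order are $O(\mu^n)$, and those of $\omega_n$ are $O((\max\omega)^n)$. Integration by parts in these directions shows that the coefficients decay rapidly on a cone $\{|\xi_u|\le\eps|\xi_s|\}$. So $\WF(u)$ avoids $N^*\mc F$, and the series can be restricted to leaves term by term. The set $\WF(u)$ is closed and invariant, and the forward iterates of a covector which does not annihilate $E_s$ approach $N^*\mc F$ in direction. Hence $\WF(u)\subset E_s^\perp$, and the suspension of $(u,1)$ is a resonant state.

\emph{Global regularity.} The multiplier of $\mathbb E_n$ has modulus at least $1/2$ on frequencies with $|\xi_x\cdot e_u|\le c\mu^{2n}$. Therefore
\[
\|\omega_n\,g\circ f^n\|_{H^s}\le C\mu^{-|s|n}\|\omega_n\mathbb E_ne^{i\Phi_n}\|_{L^2}+C\mu^{-2|s|n}\|\omega_n\|_{L^2}.
\]
The weight $\omega_n$ varies by a bounded factor on each segment $S$. By Lemma \ref{l:osc}, the right-hand side is at most $Ce^{-c'n}\mu^{-|s|n}\|\omega_n\|_{L^2}$, with $c'>0$ independent of $\omega$.

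Choose $\omega:=\omega(0)e^{-\beta\varrho}$, where $\varrho\ge0$ is smooth and vanishes only at $0$, and $\omega(0):=\mu^{1/2+|s|}e^{c'/4}$. The Gibbs property for $L$ gives
\[
\|\omega_n\|^2_{L^2}\le C\omega(0)^{2n}\mu^{-n}e^{n\Pr_L(-2\beta\varrho)} .
\]
By upper semicontinuity of entropy, $\Pr_L(-2\beta\varrho)\to0$ as $\beta\to\infty$. Fix $\beta$ so that this pressure is at most $c'$. The $n$-th term is then $O(e^{-c'n/4})$ in $H^s$, so $u\in H^s$. Since the unstable foliation is smooth, the proof of (ii)$\Rightarrow$(i) in Theorem \ref{t:main} shows that $u$ is $H^s$ on almost every unstable plaque.

\emph{An exceptional leaf.} Use linear coordinates $(x^u,w^u,y^u)$ on the leaf of the origin. Let $\chi\ge0$ be a nonzero bump function supported in $[-1/10,1/10]$, and set
\[
\psi_n:=\chi(x^u)\,\chi(\mu^nw^u)\,\chi(y^u)\,e^{-ic_0\mu^ny^u},\qquad\|\psi_n\|_{H^{|s|}}\le C\mu^{(|s|-1/2)n}.
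\]
On the support of $\psi_n$ we have $L^jw\in\Sigma$ for $j\le n$, so $\Phi_n=0$ and $\omega_n\asymp\omega(0)^n$. The $n$-th term of \eqref{e:series} thus contributes $\asymp\omega(0)^n\mu^{-n}$ to $\langle u,\psi_n\rangle$. By rapid decay of $\widehat\chi$, integration in $y^u$ shows that the other terms contribute $O(\mu^{-n})$ in total. For large $n$, we get $|\langle u,\psi_n\rangle|\ge ce^{c'n/4}\|\psi_n\|_{H^{|s|}}$. So $u$ is not $H^s$ on a ball of this leaf.
\end{proof}

\end{document}
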